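# Parameterized Complexity of Power Network Design: Optimal Networks Have Near-Linear Treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamm, Jansen and Motiei introduced two generalizations of Steiner Tree in which $k$ terminals are connected to a root by $t$ trees of bounded capacity. Every tree pays for its own cable, while the cost of digging an edge is paid once. The low-voltage problem bounds the depth of the trees by $\lambda$, and the high-voltage problem does not. On general $n$-vertex graphs, the known algorithms for both problems have exponent $O(k^2)$.

We show that some optimal network always has treewidth $O(k\log t)$, and that this is best possible for all $2\le t\le k$. This gives algorithms with running times $f(k)\,n^{O(k\log t)}\lambda^{O(k)}$ and $f(k)\,n^{O(k\log t)}$. For every fixed $t\ge2$, the low-voltage exponent is therefore $O(k)$ on all graphs, which is optimal unless $\kappa$-Clique can be solved in time $f(\kappa)\,n^{o(\kappa)}$. Under the same assumption, the exponent of the high-voltage problem on planar graphs is $\Theta(\sqrt{tk})$ for all $2\le t\le k$. We do not remove the factor $\log t$ on general graphs, but we prove that removing it would solve every binary CSP with $m$ constraints with exponent $O(m/\log m)$. As a by-product, graphs covered by $p$ shortest paths have treewidth $O(p\log p)$, which matches the known lower bound.

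## 1 Introduction

Steiner Tree is fixed-parameter tractable in the number of terminals, because a tree can be assembled from subtrees that meet in single vertices [11]. A union of several trees may contain many cycles. The running time of dynamic programming is then governed by the treewidth of an optimal solution. In this paper we determine that treewidth for the power network design problems of Hamm, Jansen and Motiei [17], and we derive faster algorithms and new lower bounds.

**Background and Motivation.** A transformer station supplies its consumers through several tree-shaped cables, each of limited capacity. Cables can lie in a common trench, so their routes should be chosen together. At low voltage, losses also limit the distance between the station and a consumer. It is shown in [17] that these problems are W[1]-hard and in XP when parameterized by the number $k$ of consumers. The bounds of [17] on the exponent match only for low-voltage networks on planar graphs with a fixed number of cables. On general graphs the upper bound is $O(k^2)$, against lower bounds of $\Omega(k)$ for low voltage and $\Omega(\sqrt k)$ for high voltage.

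**Problem Statement.** We use the model of [17].

> **Low-voltage Network Design (LVND)**
>
> *Instance:* A graph $G$ with lengths $\ell\colon E(G)\to\mathbb N_0$ and digging costs $\operatorname{dig}\colon E(G)\to\mathbb N_0$, a root $r$, a set $T$ of terminals of degree one with positive integer demands, and integers $\alpha,\beta,\lambda,t$. All numbers are given in unary.
>
> *Question:* Are there subtrees $H_1,\dots,H_t$ of $G$, each containing $r$, such that
> - every terminal belongs to some $H_i$,
> - every path in $H_i$ that starts at $r$ has length at most $\lambda$,
> - the terminals in each $H_i$ have total demand at most $\alpha$, and
> - $\sum_i\ell(H_i)+\operatorname{dig}\big(\bigcup_iH_i\big)\le\beta$?

Dropping the second condition gives **High-voltage Network Design (HVND)**. We write $k=|T|$ and $n=|V(G)|$, and $|I|$ denotes the input size.

The lower bounds in [17] are stated under the Exponential Time Hypothesis (ETH), which two preprints from October 2026 refute [2, 22]; see [20, 21] for the consequences. The reductions in [17] need only the assumption that $\kappa$-Clique has no $f(\kappa)\,n^{o(\kappa)}$-time algorithm. We call this the *Clique hypothesis*. It was originally derived from ETH [7], and to our knowledge it remains open. All our hardness results are stated as explicit reductions.

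**Our Contribution.** The table summarizes the results. Running times omit a factor $f(k)\,|I|^{O(1)}$. The $\Omega$-bounds assume the Clique hypothesis and hold for every $t\ge2$.

| Problem | Algorithm of [17] | This paper | Lower bound on the exponent |
|---|---|---|---|
| LVND | $(n\lambda^t)^{O(k^2)}$ | $n^{O(k\log t)}\lambda^{O(k)}$ | $\Omega(k)$ [17] |
| planar LVND | $(n\lambda^t)^{O(k)}$ | $(n\lambda)^{O(k)}$ | $\Omega(k)$ [17] |
| HVND | $n^{O(k^2)}$ | $n^{O(k\log t)}$ | that of binary CSP with $\Theta(k\log t)$ constraints (new) |
| planar HVND | $n^{O(k)}$ (implicit) | $n^{O(\sqrt{tk})}$ | $\Omega(\sqrt{tk})$ (new) |

Our main result is that every yes-instance has a solution whose union has treewidth $O(k\log t)$ (Theorem 3.6). An exchange argument shows that, with few exceptions, two vertices of one tree that are close in the network have similar depths. In an expander, any two sets that contain a $1/(8t)$ fraction of the vertices are close. Each tree therefore meets an expanding part of the network mostly within a short range of depths, and that part must be small. The resulting algorithm (Theorem 3.11) shows that, for fixed $t$, the optimal exponent $O(k)$ for LVND does not require planarity.

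For HVND we also prove that two trees meet in only linearly many pieces. The network then has $O(tk)$ branch vertices (Theorem 3.8), which gives the planar algorithm (Theorem 3.12).

Our lower bounds come from a single reduction. On planar graphs it matches the exponent $\sqrt{tk}$ for all $t$ and proves W[1]-hardness for $t=2$ (Theorem 4.7). Previously, hardness and the exponent $\Omega(\sqrt k)$ were known for $t=4$ [17]. The case $t=1$ is Steiner Tree. On general graphs the reduction encodes an arbitrary binary CSP with $m$ constraints using $O(m/\log t+\sqrt t)$ terminals (Theorem 4.8). It follows that our treewidth bound is tight (Corollary 4.9).

One gap remains. On general graphs with unbounded $t$, we locate the exponent only between $\Omega(k)$ and $O(k\log t)$. Corollary 4.10 shows that reaching $O(k)$ would require a general advance on binary CSP.

**Related Work.** From [17] we take the method of guessing an abstract structure and embedding it by dynamic programming, a quadratic bound on the size of that structure, and the idea of testing a constraint by a shared trench. Bounds on the treewidth of solutions also underlie the algorithms for directed Steiner problems in [8, 15].

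Our structural theorem is related to work on graphs covered by $p$ shortest paths. Their pathwidth is at most exponential in $p$ [12], and it is $O(p^4)$ when the paths cover all edges [3]. Chen et al. [6] recently proved the treewidth bound $O(p^2)$ using a theorem of Campbell et al. [5]. They also gave examples of treewidth $\Omega(p\log p)$, based on expanders of large girth. Corollary 3.5 closes this gap. Like [5], we use the separator theorem of Dvořák and Norin [13], and our ball-growing argument is in the tradition of Leighton and Rao [18]. Theorem 4.8 uses the same principle as the examples in [6], that short paths are shortest paths when short cycles are absent. It combines this with a greedy step in the style of Erdős and Sachs [14].

**Organization.** Section 2 collects tools. Section 3 contains the structural results and the algorithms, and Section 4 the reductions. Section 5 discusses what is left open.

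## 2 Preliminaries

We write $[p]=\{1,\dots,p\}$ and $\log x=\max\{1,\log_2x\}$. The weight of a subgraph is the sum of the weights of its edges. For $X\subseteq V(F)$, the set $N_F(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.

We assume $r\notin T$, since a terminal at the root can be dropped after subtracting its demand from $\alpha$. We also assume $t\le k$, since a tree without terminals can be taken to be the single vertex $r$.

Treewidth does not increase under taking minors, and planar graphs on $p$ vertices have treewidth $O(\sqrt p)$ [10]. For every $m$ there is a graph with at most $m$ edges and treewidth $\Omega(m)$ [16].

A *separation* of $F$ is a pair $(X,Y)$ with $X\cup Y=V(F)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. It is *balanced* if $X\setminus Y$ and $Y\setminus X$ both have size at most $2|V(F)|/3$.

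**Theorem 2.1 ([13]).** *If every subgraph of $K$ has a balanced separation of order at most $a$, then $\operatorname{tw}(K)\le15a$.*

**Theorem 2.2 (variable elimination, see [1]).** *Let $A$ be a graph given with a tree decomposition of width $\omega$. Suppose each vertex $a$ has a domain $D_a$ of size at most $n$, and each edge $e=ab$ has a table $p_e$ on $D_a\times D_b$ with entries in a commutative semiring. Then*
$$\bigoplus_{\varphi\in\prod_aD_a}\ \bigotimes_{e=ab\in E(A)}p_e(\varphi(a),\varphi(b))$$
*can be computed with $|V(A)|^{O(1)}n^{\omega+1}$ semiring operations.*

**Lemma 2.3 ([17, Section 2]).** *Given a partition of a $k$-element set into $t$ nonempty classes, one can compute in polynomial time demands in $[k^{t+2}]$ that sum to $t\alpha$, where $\alpha=k^{t+2}$, such that the given partition is the only partition into $t$ parts of demand at most $\alpha$ each.*

A graph $F$ is an *$\varepsilon$-expander* if $|N_F(X)|>\varepsilon|X|$ for every nonempty $X\subseteq V(F)$ with $|X|\le|V(F)|/2$. The next lemma combines Theorem 2.1 with a standard argument for finding expanders (cf. [4]).

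**Lemma 2.4.** *Let $c\ge1$. Suppose that for all $\varepsilon\in(0,1]$, every subgraph of $K$ that is an $\varepsilon$-expander has at most $c/\varepsilon$ vertices. Then $\operatorname{tw}(K)\le30c$.*

*Proof.* Let $F$ be a subgraph of $K$ with $m$ vertices. We find a balanced separation of order at most $2c$. If $m\le2c$, take $(V(F),V(F))$. Otherwise let $\varepsilon=2c/m$. Choose an inclusion-maximal set $X$, possibly empty, with $|X|\le2m/3$ and $|N_F(X)|\le\varepsilon|X|$. If $|X\cup N_F(X)|\ge m/3$, then $(X\cup N_F(X),V(F)\setminus X)$ is the required separation.

Otherwise $F'=F-(X\cup N_F(X))$ has more than $2m/3>c/\varepsilon$ vertices, so it is not an $\varepsilon$-expander. Take a nonempty $Y\subseteq V(F')$ with $|Y|\le|V(F')|/2$ and $|N_{F'}(Y)|\le\varepsilon|Y|$. Since $|X|<m/3$, we have $|X\cup Y|\le|X|+(m-|X|)/2<2m/3$. Moreover $N_F(X\cup Y)\subseteq N_F(X)\cup N_{F'}(Y)$. This contradicts the maximality of $X$. ∎

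## 3 Algorithms

We first choose a solution in which no tree can be shortened within the trenches that are already dug, and we bound its size and treewidth. We then show how to search for such a solution.

### 3.1 Solution structure

To remove ties and zero lengths, number the edges of $G$ as $e_1,\dots,e_q$ and set
$$w(e_j)=2^q\ell(e_j)+2^{j-1},\qquad\Lambda=2^q(\lambda+1)-1.$$
For HVND, set $\Lambda=\infty$. Distinct edge sets have distinct $w$-weights. For edge sets $F$ and $F'$, the inequality $w(F)\le w(F')$ implies $\ell(F)\le\ell(F')$. Furthermore, $\ell(F)\le\lambda$ holds if and only if $w(F)\le\Lambda$. These weights are used only in the analysis.

**Definition 3.1.** A solution $H_1,\dots,H_t$ is *lean* if it minimizes $\sum_iw(H_i)$ among all solutions of the instance.

Every yes-instance has a lean solution. Fix one, and write $H=\bigcup_iH_i$, $T_i=T\cap V(H_i)$ and $k_i=|T_i|$. All trees are rooted at $r$. By minimality, every non-root leaf of $H_i$ is a terminal, and each terminal is in exactly one tree. Hence $\sum_ik_i=k$.

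As in [17], a vertex of $H_i$ is *special* if it is $r$ or its degree in $H_i$ is not two. The special vertices cut $H_i$ into *plain paths*. The lower end of a plain path is a terminal or has at least two children. So if $k_i\ge1$, then $H_i$ has at most $2k_i-1$ plain paths.

**Lemma 3.2.** *Let $H'$ be a subgraph of $H$ that contains, for every $u\in T_i$, an $r$–$u$ path of $w$-weight at most $\Lambda$. Then $w(H')\ge w(H_i)$.*

*Proof.* Take a $w$-shortest-path tree from $r$ in $H'$, and let $H_i'$ be the union of its paths to $T_i$. Terminals have degree one, so $H_i'$ contains no other terminal. It therefore satisfies the demand and depth conditions. If $w(H')<w(H_i)$, then $w(H_i')<w(H_i)$ and hence $\ell(H_i')\le\ell(H_i)$. Replacing $H_i$ by $H_i'$ digs no new edge. This gives a solution of smaller total $w$-weight, a contradiction. ∎

The *abstract structure* $A$ is obtained from $H$ by dissolving all non-root vertices of degree two. Its vertices are $r$, the terminals, and the vertices of degree at least three. The following is a version of the size bound in [17], reproved for our choice of solution. The counting is familiar from distance preservers [9].

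**Lemma 3.3.** *The graph $A$ is simple and has at most $4k^2+1$ vertices. The path of $H$ represented by an edge of $A$ is, for each $i$, either contained in $H_i$ or edge-disjoint from it.*

*Proof.* The last statement holds because no tree has a leaf at a dissolved vertex.

Every plain path $P$ of $H_i$ is the unique $w$-shortest path in $H$ between its ends. Indeed, replacing $P$ by a lighter path would not move any terminal farther from $r$, which contradicts Lemma 3.2. The same then holds for the subpaths of $P$. Each edge of $A$ represents such a subpath, so $A$ is simple. It also follows that two plain paths intersect in a path or not at all.

Consider a non-root vertex of $A$ that is not the lower end of a plain path. It has degree at least three, and it is interior to every plain path containing it. Two of these paths use different pairs of edges at this vertex, so it is an end of their intersection. There are at most $2k$ plain paths, and hence $|V(A)|\le1+2k+2\binom{2k}2=4k^2+1$. ∎

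#### 3.1.1 The treewidth of a lean solution

We isolate the combinatorial part of the argument. In the application, $h_i$ will be the depth in the $i$-th tree.

**Lemma 3.4.** *Let $K$ be a graph with $V(K)=V_1\cup\dots\cup V_t$, and let $k_1,\dots,k_t$ be positive integers with sum $k$. Suppose that for each $i$ there is a function $h_i\colon V_i\to\mathbb Z$ with the following properties.*

1. *Each value of $h_i$ is taken at most $k_i$ times.*
2. *For every integer $R\ge1$ there is a set $X_i\subseteq V_i$ with $|X_i|\le2k_iR$ such that all $u,v\in V_i\setminus X_i$ with $\operatorname{dist}_K(u,v)\le R$ satisfy $|h_i(u)-h_i(v)|\le R$.*

*Then $\operatorname{tw}(K)\le390\,k\log(4t)$.*

*Proof.* Let $\varepsilon\in(0,1]$, and let $F\subseteq K$ be an $\varepsilon$-expander with $m$ vertices. Put $\rho=\lceil\varepsilon^{-1}\log(4t)\rceil$ and $R=2\rho$, so that $4\le R\le3\varepsilon^{-1}\log(4t)$. Call a subset of $V(F)$ *large* if it has at least $m/(8t)$ vertices.

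While a ball in $F$ around a nonempty set has at most $m/2$ vertices, increasing its radius by one multiplies its size by more than $1+\varepsilon$. We have $(1+\varepsilon)^\rho\ge2^{\varepsilon\rho}\ge4t$. So the ball of radius $\rho$ around a large set has more than $m/2$ vertices. Consequently, any two large sets are at distance at most $R$.

Take $X_i$ for this value of $R$, and let $W_i=(V(F)\cap V_i)\setminus X_i$. We claim that
$$|W_i|\le\frac m{4t}+k_i(R+1).$$
This is clear if $W_i$ is not large. Otherwise, let $a$ be the least integer for which $\{v\in W_i:h_i(v)\le a\}$ is large. Fewer than $m/(8t)$ vertices of $W_i$ have $h_i<a$. The set $\{v\in W_i:h_i(v)>a+R\}$ is not large either. If it were, it would be within distance $R$ of the first set, contrary to property 2. By property 1, at most $k_i(R+1)$ vertices have $a\le h_i\le a+R$. The claim follows.

Summing over $i$ gives
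$$m\le\sum_i\big(|X_i|+|W_i|\big)\le\frac m4+3kR+k\le\frac m4+\frac{13}4kR.$$
Thus $m\le\frac{13}3kR\le13k\log(4t)/\varepsilon$, and Lemma 2.4 applies. ∎

**Corollary 3.5.** *A graph whose vertices are covered by $p$ shortest paths has treewidth $O(p\log p)$.*

*Proof.* Apply Lemma 3.4 with $t=p$, $k_i=1$ and $X_i=\emptyset$, where $h_i$ is the position on the $i$-th path. ∎

This bound is tight by [6, Theorem 20]. We now return to networks.

**Theorem 3.6.** *The union $H$ of a lean solution to LVND or HVND has treewidth $O(k\log t)$.*

*Proof.* Ignore the trees with $k_i=0$. Obtain $K$ from $H$ by replacing each edge $e$ with a path of $w(e)$ edges, and let $K_i$ be the resulting subdivision of $H_i$. Since $H$ is a minor of $K$, it suffices to bound $\operatorname{tw}(K)$. A path between original vertices traverses a subdivided edge completely or not at all. Lemma 3.2 therefore holds in $K$, with numbers of edges in place of weights.

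We apply Lemma 3.4 with $V_i=V(K_i)$ and with $h_i$ the depth in $K_i$. Distinct vertices of equal depth have disjoint nonempty sets of terminal descendants. This gives property 1.

For property 2, fix $R$. Let $X_i$ consist of $r$ and all vertices that have a special proper ancestor at most $R$ edges above them. Then $|X_i|\le1+(2k_i-1)R\le2k_iR$.

Suppose that $u,v\in V_i\setminus X_i$ are joined in $K$ by a path $Q$ with at most $R$ edges, and that $h_i(v)>h_i(u)+R$. Let $P$ consist of the last $R+1$ edges of the $r$–$v$ path in $K_i$. No interior vertex of $P$ is special, because $v\notin X_i$. The upper end of $P$ has depth $h_i(v)-R-1\ge h_i(u)$, so the $r$–$u$ path in $K_i$ uses no edge of $P$.

Now consider $K'=(K_i-E(P))\cup Q$, which has fewer edges than $K_i$. In $K'$, the vertex $v$ is at distance at most $h_i(u)+R<h_i(v)$ from $r$. Every root-to-terminal path of $K_i$ either avoids $E(P)$ or passes through $v$. Hence no terminal of $T_i$ is farther from $r$ in $K'$ than in $K_i$. This contradicts Lemma 3.2 and proves property 2. ∎

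#### 3.1.2 High-voltage trees meet in few pieces

Without a depth bound, we can use the cycle rule for minimum spanning trees.

**Lemma 3.7.** *In a lean solution to HVND, the forest $H_i\cap H_j$ has at most $1+2(k_i+k_j)$ components for all $i\ne j$.*

*Proof.* Let $X=V(H_i)\cap V(H_j)$ and $E_{ij}=E(H_i)\cap E(H_j)$. Cut each of the two trees into *segments* at its own special vertices and at the vertices of $X$. A segment is *pure* if both of its ends are in $X$.

Each vertex of $X\setminus\{r\}$ is the lower end of exactly one segment of $H_i$. If that segment is not pure, then it is the topmost segment of a plain path. So $H_i$ has at least $|X|-1-2k_i$ pure segments, and the analogous bound holds for $H_j$. The segments common to both trees are exactly the edges in $E_{ij}$. Let $J$ be the multigraph on $X$ with one edge for each distinct pure segment. Then
$$|E(J)|\ge2(|X|-1)-2(k_i+k_j)-|E_{ij}|.$$

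We claim that $J$ is a forest. Otherwise, let $S$ be the $w$-heaviest segment on a cycle of $J$. By symmetry, assume that it is a segment of $H_i$. Deleting the edges and interior vertices of $S$ splits $H_i$ into two trees. Each contains one end of $S$, and together they contain $X\cup T_i$. Another segment $S'$ on the cycle has one end in each of these trees, and $w(S')<w(S)$. Replacing $S$ by $S'$ contradicts Lemma 3.2.

Thus $|E(J)|\le|X|-1$, which gives $|X|-|E_{ij}|\le1+2(k_i+k_j)$. The left side is the number of components of $H_i\cap H_j$. ∎

**Theorem 3.8.** *The abstract structure of a lean solution to HVND has at most $4tk$ vertices and at most $6tk$ edges.*

*Proof.* Let $\nu(F)=|E(F)|-|V(F)|+1$. Adding $H_j$ to $H_1\cup\dots\cup H_{j-1}$ increases $\nu$ by the number of components of the forest $\bigcup_{i<j}(H_i\cap H_j)$ that do not contain $r$. By Lemma 3.7, this number is at most $\sum_{i<j}2(k_i+k_j)$. Summing over $j$ gives $\nu(A)=\nu(H)\le2(t-1)k$.

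The graph $A$ has at most $k+1$ leaves, and $\sum_v(\deg_Av-2)=2\nu(A)-2$. So at most $k-1+2\nu(A)$ vertices have degree at least three. Hence $|V(A)|\le2k+2\nu(A)\le4tk$ and $|E(A)|=|V(A)|-1+\nu(A)\le6tk$. ∎

### 3.2 XP-algorithms for Power Network Design

The algorithm of [17] stores $t$ depths at every vertex of a bag. We instead store one accumulated length per terminal for the whole partial solution. This keeps the dependence on $\lambda$ separate from the treewidth.

**Definition 3.9.** A *pattern* is a simple graph $A$ with $T\cup\{r\}\subseteq V(A)$ and $|V(A)|\le4k^2+1$, together with subtrees $A_1,\dots,A_t$ that contain $r$ and have union $A$. We require that every terminal is in exactly one $A_i$, that every non-root leaf of $A_i$ is a terminal, and that the terminals in each $A_i$ have total demand at most $\alpha$.

For $e\in E(A)$, let $\mu_e$ be the number of trees containing $e$. Let $\chi_e\in\{0,1\}^T$ indicate the terminals $u$ for which $e$ lies on the $r$–$u$ path in the tree containing $u$. Note that $\chi_e\ne0$.

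A *realization* consists of a map $\varphi\colon V(A)\to V(G)$ that fixes $T\cup\{r\}$ pointwise, and a $\varphi(a)$–$\varphi(b)$ walk $Q_e$ in $G$ for each edge $e=ab$. Counting the edges of walks with multiplicity, its *cost* and its *load* are
$$\sum_e\big(\mu_e\ell(Q_e)+\operatorname{dig}(Q_e)\big)\qquad\text{and}\qquad\sum_e\ell(Q_e)\chi_e.$$
It is *valid* if its cost is at most $\beta$ and, for LVND, every entry of its load is at most $\lambda$.

**Lemma 3.10.** *The abstract structure of a lean solution is a pattern with a valid realization. Conversely, if some pattern has a valid realization, then the instance has a solution.*

*Proof.* For the first statement, use Lemma 3.3 and realize each edge of $A$ by the path of $H$ that it represents. These paths partition $E(H)$. The cost is therefore the cost of the solution, and the load lists the depths of the terminals.

For the converse, let $G_i$ consist of $r$ and the walks $Q_e$ with $e\in E(A_i)$. Each terminal of $A_i$ is connected to $r$ in $G_i$, at distance at most its load. Take a shortest-path tree from $r$ in $G_i$, and let $H_i$ be the union of its paths to the terminals of $A_i$. It contains no other terminal, since terminals have degree one. So the covering, depth and demand conditions hold. Finally, $\sum_i\ell(H_i)\le\sum_e\mu_e\ell(Q_e)$ and $\operatorname{dig}(\bigcup_iH_i)\le\sum_e\operatorname{dig}(Q_e)$. ∎

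**Theorem 3.11.** *LVND can be solved in time $2^{k^{O(1)}}\,n^{O(k\log t)}\,(\lambda+1)^{2k}\,|I|^{O(1)}$. HVND can be solved in time $2^{k^{O(1)}}\,n^{O(k\log t)}\,|I|^{O(1)}$.*

*Proof.* We begin with LVND. Consider the functions from $\{0,\dots,\lambda\}^T$ to $\mathbb N_0\cup\{\infty\}$. They form a commutative semiring in which $\oplus$ is the pointwise minimum and
$$(f\otimes g)(z)=\min_{z'+z''=z}\big(f(z')+g(z'')\big).$$
Let $\omega=\lfloor390k\log(4t)\rfloor$. For every pattern $A$ of treewidth at most $\omega$, do the following.

1. For each $e\in E(A)$, all $v,v'\in V(G)$ and $0\le j\le\lambda$, compute the minimum $c_e(v,v',j)$ of $\mu_e\ell(Q)+\operatorname{dig}(Q)$ over the $v$–$v'$ walks $Q$ with $\ell(Q)=j$. This is a shortest-path problem on $V(G)\times\{0,\dots,\lambda\}$.
2. Let $p_e(v,v')$ be the function with value $c_e(v,v',j)$ at $j\chi_e$ for $0\le j\le\lambda$, and value $\infty$ elsewhere.
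3. Give each $a\in T\cup\{r\}$ the domain $\{a\}$ and every other vertex of $A$ the domain $V(G)$. Evaluate the expression of Theorem 2.2.
4. Answer "yes" if the resulting function takes a value at most $\beta$.

If no pattern succeeds, answer "no".

*Correctness.* By the definition of the semiring, the function computed in step 3 maps each $z$ to the minimum cost of a realization with load $z$. Step 4 thus tests whether $A$ has a valid realization. By Lemma 3.10, every answer "yes" is correct. In a yes-instance, the abstract structure of a lean solution is a minor of $H$. It has treewidth at most $\omega$ by the proof of Theorem 3.6, so it is among the patterns tried.

*Running Time Analysis.* There are $2^{O(tk^4)}$ patterns. An optimal tree decomposition of each can be found in time $2^{k^{O(1)}}$. Step 3 uses $k^{O(1)}n^{\omega+1}$ semiring operations, each taking time $(\lambda+1)^{2k}|I|^{O(1)}$.

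For HVND, use the ordinary $(\min,+)$ semiring. Let $p_e(v,v')$ be the distance from $v$ to $v'$ under the edge weights $\mu_e\ell+\operatorname{dig}$. ∎

**Theorem 3.12.** *On planar graphs, LVND can be solved in time $2^{k^{O(1)}}\,n^{O(k)}\,(\lambda+1)^{2k}\,|I|^{O(1)}$, and HVND in time $2^{k^{O(1)}}\,n^{O(\sqrt{tk})}\,|I|^{O(1)}$.*

*Proof.* The abstract structure is a minor of $G$ and hence planar. By Lemma 3.3 its treewidth is $O(k)$. For HVND, Theorem 3.8 improves this to $O(\sqrt{tk})$. Run the algorithm of Theorem 3.11 with the corresponding value of $\omega$. ∎

## 4 Hardness results

Our reductions start from the following problem.

> **Binary CSP**
>
> *Instance:* Variables with values in $[D]$, and $m$ constraints $(x,y,S)$, where $x\ne y$ are variables and $S\subseteq[D]^2$.
>
> *Question:* Is there an assignment under which $(x,y)\in S$ for every constraint?

The *primal graph* has a vertex for each variable and an edge for each constraint. Grid Tiling is the special case with variables $x_1,\dots,x_\kappa,y_1,\dots,y_\kappa$ and one constraint for each pair $(x_i,y_j)$. It encodes $\kappa$-Clique: use equality when $i=j$ and adjacency otherwise. The reduction in [17] from Grid Tiling to planar LVND has $t=2$ and $k=2\kappa+2$. Under the Clique hypothesis, Theorem 3.11 is therefore optimal for LVND at every fixed $t\ge2$.

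We give all reductions for HVND. They apply to LVND by setting $\lambda=\ell(G)$. The number of trees can always be raised by one, by attaching a terminal of demand $\alpha$ to $r$ with an edge of zero length and zero digging cost.

### 4.1 Encoding a CSP in a power network

We first describe how to draw a CSP with paths that the trees will be forced to follow. Graphs in the next definition are unweighted.

**Definition 4.1.** A *layout* of a binary CSP consists of a graph $\Gamma$, a partition of $E(\Gamma)$ into directed paths called *strands*, a coloring of the strands, and an integer $\sigma\ge1$, subject to the following conditions.

1. Each variable has a *wire*, which is a subpath of a strand with at least two edges. The wires in a strand partition its vertices. The other edges of the strand are *joints*.
2. Every vertex is on one or two strands. The vertices on two strands, called *crossings*, correspond bijectively to the constraints. The crossing of $(x,y,S)$ is an interior vertex of the wires of both $x$ and $y$.
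3. The length of each strand is a positive multiple of $\sigma$. Its vertices at positions $0,\sigma,2\sigma,\dots$ are its *anchors*. No anchor is a crossing.
4. Each strand $P$ has an insulating set $U_P$, and distinct strands of the same color have disjoint insulating sets.

Here a set $U\supseteq V(P)$ is *insulating* if every connected subgraph $C$ of $\Gamma[U]$ that contains $j\ge1$ anchors of $P$ satisfies both of the following:

- $|E(C)|\ge(j-1)\sigma$, with equality only if $C\subseteq P$;
- $|E(C)|>j\sigma$ if some vertex of $C$ has a neighbor outside $U$.

**Lemma 4.2.** *A set $U\supseteq V(P)$ is insulating in each of the following cases.*

*(a) There are functions $\xi\colon U\to\mathbb Z$ and $\eta\colon U\to\mathbb N_0$ with these properties. On $V(P)$, the function $\xi$ is the position along $P$. The function $\eta$ vanishes exactly on $V(P)$, and it exceeds $\sigma$ at every vertex with a neighbor outside $U$. Every edge $uv$ of $\Gamma[U]$ satisfies $|\xi(u)-\xi(v)|+|\eta(u)-\eta(v)|\le1$.*

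*(b) The strand $P$ has length $\sigma$ and is the unique shortest path between its ends, and $U$ is the set of vertices within distance $2\sigma+1$ of $P$.*

*Proof.* In case (a), $|E(C)|$ is at least the sum of the ranges of $\xi$ and $\eta$ on $C$. So $|E(C)|\ge(j-1)\sigma+\max_C\eta$. If $\max_C\eta=0$, then $C\subseteq P$, because the condition on $\xi$ rules out chords of $P$. Both requirements follow.

In case (b) we have $j\le2$, and the first requirement is immediate. A vertex with a neighbor outside $U$ is at distance $2\sigma+1$ from $P$, which gives the second. ∎

**Lemma 4.3.** *Given a layout of a binary CSP with $t$ colors and $k$ anchors, one can construct an equivalent HVND instance with $t$ trees and $k$ terminals in time $k^{O(t)}(D\,|V(\Gamma)|)^{O(1)}$. The union of every solution of this instance contains $\Gamma$ as a minor.*

*Proof.* We replace each vertex of $\Gamma$ by a gadget and join the gadgets by long edges.

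**Instance structure.** For each strand through a vertex $v$, the gadget $G_v$ has *in-ports* and *out-ports* numbered $1,\dots,D$. The gadget also has a *price* $c_v$. Digging costs are zero unless stated otherwise.

- **End of a wire.** The gadget is one vertex, which serves as every port. If $v$ is an anchor, we attach a terminal by an edge of length zero. The price is $0$.
- **Anchor in the interior of a wire.** Take a path $v_1\dots v_D$ with edges of length $2$, and attach a terminal to $v_1$ by an edge of length zero. In-port $a$ and out-port $a$ are two new vertices, each joined to $v_a$ by an edge of length $D-a$. The price is $2(D-1)$.
- **Crossing of $(x,y,S)$.** For all $a,b\in[D]$, take an edge $p_{ab}q_{ab}$. It has length $0$ and digging cost $1$ if $(a,b)\in S$, and length $1$ otherwise. Add the *grid edges* $q_{ab}p_{a,b+1}$ for $b<D$ and $q_{ab}p_{a+1,b}$ for $a<D$, each of length $2D$. For the strand of $x$, in-port $a$ is $p_{a1}$ and out-port $a$ is $q_{aD}$. For the strand of $y$, in-port $b$ is $p_{1b}$ and out-port $b$ is $q_{Db}$. The price is $4D(D-1)+2D-1$.
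- **Any other vertex.** The gadget has $D$ isolated vertices, and the $a$-th is both in-port $a$ and out-port $a$. The price is $0$.

Let $M=1+\sum_vc_v$. For each edge $uv$ of a strand and each $a\in[D]$, join out-port $a$ of $G_u$ to in-port $a$ of $G_v$ by an edge of length $M$, using the ports of that strand. For a joint these edges are parallel, and we keep only one. Add the root $r$, and join it to the port of the first vertex of each strand by an edge of length $\sigma M$. We call all edges outside the gadgets *long*.

**Demands and budget.** Each terminal receives the color of its strand. We choose the demands and $\alpha$ by Lemma 2.3. After renumbering the trees of a solution, $H_i$ then contains all terminals of color $i$. We set $\beta=Mk\sigma+\sum_vc_v$.

**Reduction overview.** The long edges force each tree to follow the strands of its color. The remaining budget then forces each wire to use a single port number, and it forces the two wires at a crossing to share a trench.

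Let $\Gamma^+$ be $\Gamma$ with unit edge weights, together with $r$ and an edge of weight $\sigma$ from $r$ to the first vertex of each strand. Let $B_i$ consist of the strands of color $i$ and their root edges. These strands are vertex-disjoint, so $B_i$ is a tree. Its weight is $k_i\sigma$, where $k_i$ is the number of anchors of color $i$.

**Claim 4.4.** *Every connected subgraph $B$ of $\Gamma^+$ that contains $r$ and all anchors of color $i$ has weight at least $k_i\sigma$, with equality only if $B=B_i$.*

*Proof.* Fix a strand $P$ of color $i$. Let $C$ be a component of $B[U_P\cap V(B)]$ that contains $j\ge1$ anchors of $P$. Charge to $C$ its own edges and the root edges of $B$ incident with it. Since $B$ is connected, $C$ is incident with a root edge of $B$ or contains a vertex with a neighbor in $V(\Gamma)\setminus U_P$. By insulation, the charged weight is at least $j\sigma$. Equality requires that $C\subseteq P$ and that $C$ is incident with a root edge.

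The sets $U_P$ of color $i$ are disjoint, so no edge is charged twice. This proves the inequality. Now suppose equality holds. The only neighbor of $r$ on $P$ is its first vertex, so every component $C$ as above contains that vertex. There is thus one such component for each $P$. It contains both ends of $P$ and therefore equals $P$. Hence $B_i\subseteq B$, and so $B=B_i$. ◁

**Claim 4.5.** *Suppose that for each strand through $v$, a separate tree meets $G_v$ in a connected subgraph containing an in-port and an out-port of that strand, as well as the terminal of $G_v$ if there is one. Then the cost incurred in $G_v$ is at least $c_v$. If $v$ is not the end of a wire, cost $c_v$ is attainable exactly when each tree uses equally numbered ports and, at a crossing, the two numbers form a pair in $S$.*

*Proof.* For the two gadgets of price zero this is clear. At an interior anchor, the cheapest way to connect in-port $a$, out-port $a'$ and the terminal costs
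$$(D-a)+(D-a')+2(\max\{a,a'\}-1)=2(D-1)+|a-a'|.$$

At a crossing, the tree of $x$ needs at least $D-1$ grid edges that change the second index. The tree of $y$ needs at least $D-1$ that change the first. If either uses a further grid edge, the cost is at least $2D(2D-1)=c_v+1$. Otherwise, the first tree consists of a complete row $a$ and the second of a complete column $b$. Each uses $D$ edges of the form $p_{a'b'}q_{a'b'}$, and only $p_{ab}q_{ab}$ is used by both. An edge of this form that is used once costs $1$. The common edge costs $1$ if $(a,b)\in S$ and $2$ otherwise. The total is $c_v$ in the first case and $c_v+1$ in the second. ◁

**Claim 4.6.** *The CSP is satisfiable if and only if the HVND instance has a solution.*

*Proof.* Given a satisfying assignment, let $H_i$ follow $B_i$. Along the wire of each variable, it uses the ports numbered by the value of that variable. Inside the gadgets it uses the cheapest connections from Claim 4.5. The long edges cost $Mk\sigma$ and each gadget costs its price, so we obtain a solution.

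Conversely, take a solution. When every gadget is identified with its vertex, $H_i$ maps to a connected subgraph of $\Gamma^+$ containing $r$ and the anchors of color $i$. By Claim 4.4, the long edges of $H_i$ have total length at least $Mk_i\sigma$. This length is a multiple of $M$, and $\beta<Mk\sigma+M$. So equality holds for every $i$, and the long edges of $H_i$ correspond bijectively to the edges of $B_i$.

A path in $H_i$ that leaves a gadget and returns to it would give a cycle in $B_i$. Hence $H_i\cap G_v$ is connected for every $v\in V(B_i)\setminus\{r\}$. The two strands at a crossing have different colors, so Claim 4.5 applies at every vertex that is not the end of a wire. The remaining budget is $\sum_vc_v$, so every gadget costs exactly its price. Each wire thus uses a single port number, and these numbers satisfy all constraints. ◁

In a solution, the row and the column used at a crossing intersect. The union of the trees therefore meets every gadget in a connected subgraph. Contracting these subgraphs gives $\Gamma^+$, which contains $\Gamma$. Finally, the demands and $\alpha$ are at most $k^{t+2}$, and all other numbers are polynomial in $D$ and $|V(\Gamma)|$. This gives the stated construction time. ∎

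### 4.2 W[1]-hardness of High-voltage Network Design on planar graphs

We now show that Theorem 3.12 is tight for HVND in both parameters.

**Theorem 4.7.** *Let $2\le t\le k$ and $\kappa\le\sqrt{tk}/24$. Then $\kappa$-Clique on $D$-vertex graphs reduces in time $k^{O(t)}D^{O(1)}$ to HVND on planar graphs with at most $t$ trees and at most $k$ terminals.*

*In particular, planar HVND is W[1]-hard for $t=2$. Under the Clique hypothesis it has no $f(k)\,|I|^{o(\sqrt{tk})}$-time algorithm, whether $t\ge2$ is fixed or grows with $k$.*

*Proof.* Write the Clique instance as a Grid Tiling instance. Let $s=\min\{\lfloor t/2\rfloor,\kappa\}$ and $\sigma=2s$. Let $W$ be the least multiple of $\sigma$ with $W\ge8\kappa$.

In the integer lattice, the wire of $x_i$ runs from $(0,8i-1)$ to $(W,8i-1)$. The wire of $y_j$ runs from $(8j-1,0)$ to $(8j-1,W)$. Every wire is a strand, and $\Gamma$ is their union. Crossings have odd positions and anchors have even positions. Color the horizontal strands by $i\bmod s$, and color the vertical strands by $j\bmod s$ using $s$ other colors.

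For a horizontal strand $P$ at height $h$, let $U_P$ consist of the vertices whose height differs from $h$ by at most $\sigma+1$. Lemma 4.2(a) applies, with $\xi$ the first coordinate and $\eta$ the absolute difference in height. Strands of the same color are at least $8s>2(\sigma+1)$ apart in height, so their sets are disjoint. Vertical strands are treated symmetrically. We thus have a layout.

Since $\lfloor t/2\rfloor\ge t/3$ and $t\le k$, the number of anchors is
$$2\kappa\Big(\frac W\sigma+1\Big)\le\frac{8\kappa^2}s+4\kappa\le\frac{24\kappa^2}t+12\kappa\le k.$$

Apply Lemma 4.3. To see that the resulting graph is planar, draw each gadget in a small disk around its lattice point. Number the ports from bottom to top on horizontal strands and from left to right on vertical strands. A crossing gadget is a $D\times D$ grid in which each vertex is split into a lower-left and an upper-right end. In an interior anchor gadget, the path $v_1\dots v_D$ runs across the strand, with the terminal beyond $v_1$. The long edges between consecutive gadgets do not cross. Finally, place $r$ at $(-1,-1)$ and draw its edges outside the positive quadrant. ∎

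### 4.3 Hardness on general graphs

Without planarity, one strand with only two anchors can carry about $\log t$ variables.

**Theorem 4.8.** *For every $t\ge2$, a binary CSP with $m$ constraints reduces in time $(m+t)^{O(t)}D^{O(1)}$ to HVND with at most $t$ trees and $O(m/\log t+\sqrt t)$ terminals. If the CSP has no isolated variables, the union of every solution contains its primal graph as a minor.*

*Proof.* Discard isolated variables. Replace each variable by a path of copies, one for each occurrence, linked by equality constraints. Then subdivide every constraint $(x,y,S)$ with a new variable $z$, replacing it by $x=z$ and $(z,y)\in S$. The new CSP is equivalent to the old one. It has $p=O(m)$ variables, and its primal graph is simple and bipartite with maximum degree at most three.

Give each variable a wire with $24$ edges, and assign its constraints to distinct positions among $3$, $11$ and $19$. Identify the two vertices assigned to each constraint, and call the result $\Gamma_0$. Distinct crossings of $\Gamma_0$ are at distance at least $8$. The original primal graph is a minor of $\Gamma_0$: contract the wires of the copies, and use the wires of the subdividing variables as connections. It remains to extend $\Gamma_0$ to a layout and apply Lemma 4.3.

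**Case $t<2^{250}$.** Let $\Gamma=\Gamma_0$ and $\sigma=2$. Each wire is a strand, colored by its side of the bipartition. Let $U_P$ be the set of vertices within distance $3$ of $P$. Strands of the same color are at distance at least $8$, so their sets are disjoint. The graph $\Gamma[U_P]$ consists of $P$ and pendant paths at its crossings. Lemma 4.2(a) applies, with $\eta$ the distance to $P$ and $\xi$ the position of the nearest vertex of $P$. There are $13p$ anchors, which is $O(m/\log t)$ in this case.

**Case $t\ge2^{250}$.** Let $L=\lfloor(\log t)/250\rfloor$ and $\sigma=25L-1$. We chain the wires into strands of $L$ wires and $L-1$ joints, so that each strand has length $\sigma$.

While an unused wire exists, start a strand with it and extend the strand $L-1$ times as follows. Find an unused wire whose first vertex is at distance at least $2\sigma$, in the current graph, from the last vertex of the strand. Join these two vertices by a joint. If there is no such wire, create an unconstrained dummy variable with an isolated wire, and use that wire instead.

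A wire that crosses the current strand is too close to be chosen, so every strand is a path. In the final graph $\Gamma$, every cycle containing a joint has more than $2\sigma$ edges, as one sees from the joint on it that was added last. The maximum degree is at most four, so a ball of radius $\rho$ has at most $4^{\rho+1}$ vertices. When the first dummy is needed, at most $4^{2\sigma+1}\le\sqrt t$ unused wires remain. There are thus at most $p/L+\sqrt t+1$ strands, each with two anchors.

We next show that every strand is the unique shortest path between its ends. First consider a single wire in $\Gamma_0$. Any other path in $\Gamma_0$ between its ends leaves the wire at one crossing and returns at another. The primal graph is simple and has no triangle, so this detour follows at least three other wires, each for at least $8$ edges. The whole path therefore has more than $24$ edges.

Now let $Q$ be a path in $\Gamma$ with at most $\sigma$ edges between the ends of a strand $P$. The graph $P\cup Q$ has at most $2\sigma$ edges, so each joint in it is a bridge. Such a bridge separates the two common ends. Hence $P$ and $Q$ traverse the same joints, in the same order and direction. Each remaining piece of $Q$ is a path in $\Gamma_0$ between the ends of a wire of $P$. By the previous paragraph, $Q=P$.

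By Lemma 4.2(b), the set $U_P$ of vertices within distance $2\sigma+1$ of $P$ is insulating. If $U_P$ meets $U_{P'}$, then $P'$ is within distance $4\sigma+2$ of $P$. Including $P$ itself, the number of such strands $P'$ is at most
$$2(\sigma+1)\,4^{4\sigma+3}\le4^{5\sigma+4}\le2^{250L}\le t.$$
A greedy coloring with at most $t$ colors therefore completes the layout. ∎

**Corollary 4.9.** *For all $2\le t\le k$ there are yes-instances of HVND and LVND, with at most $t$ trees and at most $k$ terminals, in which the union of every solution has treewidth $\Omega(k\log t)$.*

*Proof.* We may assume that $k$ is large. Let $m=\lfloor ck\log t\rfloor$ for a sufficiently small constant $c>0$. Apply Theorem 4.8 to a CSP with trivial constraints whose primal graph has at most $m$ edges and treewidth $\Omega(m)$. Since $\sqrt t\le\sqrt k$, the instance has at most $k$ terminals. ∎

**Corollary 4.10.**

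*(a) If LVND or HVND can be solved in time $f(k)\,|I|^{O(k)}$ for unrestricted $t$, then binary CSP can be solved in time $f'(m)\,D^{O(m/\log m)}$. Likewise, exponent $o(k\log k)$ for either problem gives exponent $o(m)$ for binary CSP.*

*(b) Fix $t\ge2$. Binary CSP reduces to HVND with $t$ trees and $O(m)$ terminals. Conversely, HVND with $t$ trees reduces to $2^{k^{O(1)}}$ binary CSPs with $O(k)$ constraints and domain size $|I|^{O(1)}$.*

*Proof.* Part (a) is Theorem 4.8 with $t=m$. The first half of (b) is the same theorem with $t$ fixed.

For the second half, Theorem 3.8 and Lemma 3.10 reduce HVND to finding a valid realization of a pattern with edges $e_1,\dots,e_q$, where $q\le6tk$. For each such pattern, take one variable for the image of each vertex. For each edge $e_h$, take a variable whose values are triples $(v,v',c)$ with $v,v'\in V(G)$ and $0\le c\le\beta$. Two constraints make $v$ and $v'$ the images of the ends of $e_h$. A third requires $c$ to be at least the third coordinate of the previous edge variable plus the minimum cost of realizing $e_h$ between $v$ and $v'$. For $h=1$ the previous value is taken to be zero. This condition and the fixed images of $T\cup\{r\}$ are unary, and we absorb them into the other constraints. The CSP is satisfiable exactly when the pattern has a valid realization. ∎

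## 5 Conclusion

The worst-case treewidth needed for an optimal power network with $k$ terminals and $t\ge2$ trees is $\Theta(k\log t)$. Under the Clique hypothesis, the exponent is now determined for both problems on planar graphs for all $t\ge2$, and for LVND on general graphs for every fixed $t\ge2$. For fixed $t\ge2$, HVND on general graphs is equivalent to binary CSP with $\Theta(k)$ constraints.

We have not settled whether exponent $O(k)$ is possible on general graphs when $t$ is unbounded. By Corollary 4.9, a better bound on the treewidth of solutions cannot achieve it. By Corollary 4.10, it would give an algorithm for binary CSP that matches the bound $D^{\Omega(m/\log m)}$ which Marx [19] proved under ETH. We know of no such algorithm. On the other hand, we do not claim that binary CSP needs exponent $\Omega(m)$. It would be interesting to see whether the methods that refuted ETH can remove part of the factor $\log t$.
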